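\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\id{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{The limits of Dirichlet energies\\ with values in oscillating manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study which functionals $\int f(u,\nabla u)\,dx$, defined on maps from an $n$-dimensional domain to $\R^m$, $m\ge2$, are $\Gamma$-limits of Dirichlet energies as the Riemannian metric of the target varies. For curves these are known to be the symmetric Finsler energies. For general $n$ we show that a continuous, $2$-homogeneous integrand with quadratic growth can occur only if it is quasiconvex and satisfies $f(y,\xi A)+f(y,\xi B)\le f(y,\xi)$ whenever $AA^T+BB^T=I$. These two conditions characterize the limits exactly when $n<m$ or $m\ge4$. In the remaining dimensions an explicit convex integrand is excluded by a topological obstruction. If $n<m$, isotropic metrics suffice, and all such integrands larger than the Euclidean one are generated by graphs in $\R^{m+1}$ oscillating around a hyperplane.
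\end{abstract}

\section{Introduction}

This paper concerns the effect of a fine geometry of the target on the energy of harmonic maps. Given a Riemannian metric $g$ on $\R^m$, the Dirichlet energy of $u:\Omega\subset\R^n\to\R^m$ is
\[
E_g(u)=\int_\Omega\sum_{i,j}g_{ij}(u)\,\nabla u^i\cdot\nabla u^j\,dx .
\]
We ask which functionals are $\Gamma$-limits of sequences $E_{g_k}$. The model case is that of maps with values in oscillating manifolds
\begin{equation}\label{graphs}
V_k=\{(y,\varphi_k(y)):y\in\R^m\}\subset\R^{m+m'},\qquad \|\varphi_k\|_\infty\to0,
\end{equation}
for which $g_k=I+\nabla\varphi_k^T\nabla\varphi_k$.

For curves ($n=1$) the answer is known. Acerbi and Buttazzo \cite{AB} found that the limit need not be Riemannian. Braides, Buttazzo and Fragal\`a \cite{BBF} proved that isotropic Riemannian energies are dense among symmetric Finsler ones. Braides, Cancedda and Chiad\`o Piat \cite{BCC} homogenized the energies of curves on manifolds of the form \eqref{graphs}. They showed that surfaces in $\R^3$ generate a dense subset of the homogeneous symmetric Finsler metrics above the Euclidean one, and left the case $n>1$ open.

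Much less is known for $n>1$. Periodic homogenization gives quasiconvex integrands through a cell formula \cite[Chapter 15]{BDF}. Knoke \cite{K} asked whether the density theorem of \cite{BBF} extends to several variables, and showed that it does not. His basic obstruction is that limits are invariant under an exchange of the independent variables. Recently Braides, Kristensen and Scalabrino \cite{BKS} computed the limits of $p$-Dirichlet energies of planar maps into a fine square network. For a fixed target and oscillations in the domain see \cite{BM}. To our knowledge, the class of all limits has not been identified for any $n,m\ge2$.

Besides quasiconvexity, we find one further condition. Each integrand $\xi\mapsto\tr(\xi^TG\xi)$ is linear in $\xi\xi^T$. A $\Gamma$-limit involves a minimization, which turns linearity into concavity. The result is the \emph{splitting inequality}
\begin{equation}\label{split}
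f(\xi A)+f(\xi B)\le f(\xi)\qquad\text{if }A,B\in\R^{n\times n},\quad AA^T+BB^T=I .
\end{equation}
It is equivalent to $f$ being an infimum of Dirichlet integrands of constant metrics.

To generate such an $f$, the target must offer each gradient $\xi$ a separate region, or \emph{sheet}, carrying the constant metric that is optimal for $\xi$. Quasiconvexity guarantees that nothing is gained by oscillating between sheets. Whether the sheets fit in the target depends on the dimensions, and three behaviours occur.
\begin{enumerate}
\item $n<m$. The sheets have positive codimension, so there is room for all of them. By wrinkling them we can use isotropic metrics only, or graphs of codimension one.
\item $n\ge m\ge4$. Now each sheet must be an almost complete copy of $\R^m$. However, maps in $H^1$ can avoid a set of codimension three. The complement of such a set can be squeezed near a two-dimensional complex, and two of these complexes meet at most in isolated points, which have zero capacity. Again all integrands are obtained.
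\item $n\ge m$ and $m\in\{2,3\}$. Here we prove that any two copies of $\R^m$ must overlap, whatever the metrics are. As a consequence, some convex integrands satisfying \eqref{split} are not limits.
\end{enumerate}

Several ingredients are borrowed. Assigning a separate track to each direction goes back to Hedlund \cite{H}, and is used for curves in \cite{BBF,BCC}. The wrinkling is the Nash--Kuiper theorem, and retractions with singularities of codimension three are familiar from \cite{HKL}. Using distance functions as coordinates is Besicovitch's idea, which was applied to periodic metrics by Burago and Ivanov \cite{BI}.

Section \ref{sec:stat} contains the statements, and Section \ref{sec:prel} the necessity of the two conditions. Their sufficiency is proved in Section \ref{sec:suff}, and its failure in the exceptional cases in Section \ref{sec:obs}. Examples are given in Section \ref{sec:ex}. In Section \ref{sec:app} we apply the construction to oscillating hypersurfaces.

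\section{Statement of the results}\label{sec:stat}

Throughout, $m\ge2$, $n\ge1$, and $\Omega\subset\R^n$ is a bounded open Lipschitz set. For $\xi\in\R^{m\times n}$ and a symmetric positive semidefinite $G$ we write $|\xi|_G^2=\tr(\xi^TG\xi)$. A \emph{metric} is a continuous field $g$ of symmetric positive definite matrices on $\R^m$. Unless a period is specified, periodic means $\Z^m$-periodic, and $\T^m=\R^m/\Z^m$.

\begin{definition}
A continuous function $f:\R^m\times\R^{m\times n}\to\R$ is an \emph{admissible integrand} if it is positively $2$-homogeneous in the second variable and
$\alpha|\xi|^2\le f(y,\xi)\le\beta|\xi|^2$ for some $0<\alpha\le\beta$.
It \emph{belongs to the class $\mathcal Q$} if, in addition, $f(y,\cdot)$ is quasiconvex and satisfies \eqref{split} for every $y$.
\end{definition}

For $u\in H^1(\Omega;\R^m)$ we set
\[
E_g(u)=\int_\Omega|\nabla u|^2_{g(u)}\,dx,\qquad F(u)=\int_\Omega f(u,\nabla u)\,dx,
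\]
and we extend both functionals by $+\infty$ to $L^2(\Omega;\R^m)$. All $\Gamma$-limits refer to the strong $L^2$ topology \cite{DM}. We say that the metrics $g_k$ \emph{generate} $f$ if $E_{g_k}$ $\Gamma$-converges to $F$.

Our counterexample is the integrand
\begin{equation}\label{fstar}
f_*(\xi)=\inf\bigl\{\tr(\xi^TP^{-1}\xi):\ P=P^T>0,\ P_{jj}\le1\text{ for all }j\bigr\}.
\end{equation}
It is convex, because $\tr(\xi^TP^{-1}\xi)$ is jointly convex in $(\xi,P)$. It satisfies $|\xi|^2/m\le f_*(\xi)\le|\xi|^2$, and it satisfies \eqref{split} by Lemma \ref{envelope} below. Hence $f_*\in\mathcal Q$.

\begin{thm}\label{main}
Let $f$ be an admissible integrand.
\begin{itemize}
\item[\rm(i)] If $f$ is generated by a sequence of metrics, then $f\in\mathcal Q$.
\item[\rm(ii)] If $n<m$ or $m\ge4$, then every $f\in\mathcal Q$ is generated by a sequence of metrics.
\item[\rm(iii)] If $n\ge m$ and $m\in\{2,3\}$, then no sequence of metrics generates $f_*$.
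\end{itemize}
\end{thm}

The metrics of the manifolds \eqref{graphs} satisfy $g_k\ge I$. Under this constraint the dividing line is $n=m$.

\begin{thm}\label{main2}
If $n<m$, the following are equivalent for an admissible integrand $f$:
\begin{itemize}
\item[\rm(a)] $f\in\mathcal Q$ and $f(y,\xi)\ge|\xi|^2$;
\item[\rm(b)] $f$ is generated by metrics $g_k\ge I$;
\item[\rm(c)] $f$ is generated by isotropic metrics $a_kI$ with $a_k\ge1$;
\item[\rm(d)] $f$ is generated by smooth graphs \eqref{graphs} with $m'=1$.
\end{itemize}
If $n\ge m$, then {\rm(a)} does not imply {\rm(b)}: no sequence of metrics $g_k\ge I$ generates a multiple of $f_*$.
\end{thm}

\begin{rmk}
The metrics can be taken smooth, since $g_k$ may be replaced by any metric between $g_k$ and $(1+1/k)g_k$. If $f$ does not depend on $y$, all the metrics and graphs that we construct are $\e_k\Z^m$-periodic, with $\e_k\to0$. As in the density theorem of \cite{BCC}, the profile of the oscillations changes with $k$, and no upper bound uniform in $k$ is imposed. We do not identify the class of limits in the cases where $f_*$ is excluded.
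\end{rmk}

\section{Preliminary results}\label{sec:prel}

We first give two equivalent forms of the splitting inequality.

\begin{lemma}\label{envelope}
Let $f:\R^{m\times n}\to[0,+\infty)$ be continuous and positively $2$-homogeneous. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $f$ satisfies \eqref{split};
\item[\rm(2)] for every $\xi$ there is a symmetric positive semidefinite $\gamma\in\R^{n\times n}$ such that $\tr\gamma=f(\xi)$ and $f(\xi A)\le\tr(A^T\gamma A)$ for all $A\in\R^{n\times n}$;
\item[\rm(3)] $f$ is the infimum of a family of integrands $|\cdot|_G^2$ with $G>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(3) implies (1), since \eqref{split} is an identity for $|\cdot|_G^2$.

Assume (1). Taking $B=0$ shows that $f(\xi R)=f(\xi)$ for orthogonal $R$. Hence, for fixed $\xi$, we have $f(\xi A)=h(AA^T)$, where $h$ is continuous and $1$-homogeneous on positive semidefinite matrices. If $S+T>0$, apply \eqref{split} to $\xi(S+T)^{1/2}$ with $A=(S+T)^{-1/2}S^{1/2}$ and $B=(S+T)^{-1/2}T^{1/2}$. This gives $h(S)+h(T)\le h(S+T)$, so $h$ is concave. A supergradient $\gamma$ of $h$ at $I$ satisfies $0\le h(S)\le\tr(\gamma S)$ and $h(I)=\tr\gamma$. This is (2).

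Assume (2), and fix $\xi$. Taking as $A$ the orthogonal projection onto $(\ker\xi)^\perp$ shows that $\gamma$ vanishes on $\ker\xi$. Therefore $\gamma=\xi^TG_0\xi$ for some $G_0\ge0$. Let $V$ be the range of $\xi$. Then $f(\zeta)\le|\zeta|^2_{G_0}$ whenever the range of $\zeta$ lies in $V$, with equality at $\xi$. Given $\eta>0$, let $G=G_0+\eta I+t\Pi$, where $\Pi$ is the orthogonal projection onto $V^\perp$. By compactness, $f<|\cdot|_G^2$ on the unit sphere for $t$ large. Since $|\xi|_G^2=f(\xi)+\eta|\xi|^2$, we obtain (3).
\end{proof}

\begin{rmk}\label{local}
Suppose that $g_k$ generate an admissible $f$. By $2$-homogeneity, the $\Gamma$-convergence holds on every translated and dilated copy of $\Omega$. A bounded open set $U$ is, up to a null set, a disjoint union of such copies. Hence
\begin{equation}\label{locinf}
\int_Uf(u,\nabla u)\,dx\le\liminf_k\int_U|\nabla u_k|^2_{g_k(u_k)}\,dx
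\end{equation}
whenever $u_k,u\in H^1(U;\R^m)$ and $u_k\to u$ in $L^2$.
\end{rmk}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
A $\Gamma$-limit is lower semicontinuous, so $f(y,\cdot)$ is quasiconvex \cite{AF}.

Fix $y$, $\xi$ and $x_0\in\Omega$, and let $u_k$ be a recovery sequence for $u(x)=y+\xi(x-x_0)$. Along a subsequence, the positive semidefinite fields $\nabla u_k^Tg_k(u_k)\nabla u_k$ converge weakly$^*$ on $\overline\Omega$ to a matrix-valued measure $\mu$, with $\tr\mu(\overline\Omega)=F(u)$. Let $U\Subset\Omega$ be a ball and let $A$ be invertible. Applying \eqref{locinf} to $u_k(Ax)$ on $A^{-1}U$ and changing variables, we get
\[
\int_Uf(u,\xi A)\,dx\le\tr\bigl(A^T\mu(\overline U)A\bigr).
\]
For $A=I$ this gives $\tr\mu\ge f(u,\xi)\,dx$. The total masses agree, so equality holds. Now let $U$ shrink to $x_0$. The matrices $\mu(\overline U)/|U|$ are bounded, and any limit point $\gamma$ satisfies $\tr\gamma=f(y,\xi)$ and $f(y,\xi A)\le\tr(A^T\gamma A)$. By continuity the inequality extends to all $A$, and Lemma \ref{envelope} gives \eqref{split}.
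\end{proof}

\section{Proof of the approximation result}\label{sec:suff}

Let $f\in\mathcal Q$. We reduce the lower and upper bounds to a construction in the periodicity cell, which we then carry out in the two cases.

\subsection{Lower and upper bounds}

Fix a sequence $(u^l)$ of continuous piecewise-affine maps with rational gradients, defined on a closed cube containing $\Omega$ and dense in $H^1(\Omega;\R^m)$.

Let $k\ge1$. For each $l\le k$ take a triangulation of the cube on whose simplices $u^l$ is affine. List the simplices of all $k$ triangulations as $\Delta_1,\dots,\Delta_N$. Let $\ell_i(x)=\xi_ix+y_i$ be the corresponding affine maps, and set $Y_i=\ell_i(\Delta_i)$. By Lemma \ref{envelope}, continuity and compactness, if the triangulations are fine enough there are matrices $G_i>0$ such that
\begin{equation}\label{data}
f(y,\zeta)<|\zeta|^2_{G_i},\qquad |\xi_i|^2_{G_i}\le f(y,\xi_i)+\frac1k
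\qquad\text{for }y\in Y_i,\ \zeta\ne0 .
\end{equation}
Let $q$ be a positive integer such that all $q\xi_i$ are integer matrices. We denote by $\langle\cdot\rangle$ the average over $(0,q)^n$.

\begin{definition}
A \emph{cell structure} for these data consists of
\begin{itemize}
\item a smooth map $D:\R^m\to\R^m$ with $D-\id$ periodic,
\item a continuous field $\mathsf g(y,z)$ of symmetric positive definite matrices, periodic in $z$,
\item smooth maps $w_i:\R^n\to\R^m$ such that $w_i(x)-\xi_ix$ is $q\Z^n$-periodic,
\end{itemize}
which satisfy
\begin{align}
f(y,\nabla D(z)\zeta)&\le|\zeta|^2_{\mathsf g(y,z)}&&\text{for all }y,z,\zeta,\label{L}\\
\bigl\langle|\nabla w_i|^2_{\mathsf g(y,w_i)}\bigr\rangle&\le|\xi_i|^2_{G_i}+\frac1k&&\text{for all $i$ and }y\in Y_i.\label{U}
\end{align}
\end{definition}

The map $D$ unfolds the sheets onto $\R^m$, and $w_i$ parameterizes the $i$-th sheet.

\begin{prop}\label{reduction}
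Suppose that a cell structure exists for every $k$. Set
\[
D_\e(y)=\e D(y/\e),\qquad g^\e(y)=\mathsf g(D_\e(y),y/\e).
\]
Then there are $\e_k\to0$ such that the metrics $g_k=g^{\e_k}$, built from the $k$-th structure, generate $f$.
\end{prop}

\begin{proof}
\emph{Lower bound.} We require $\|D_{\e_k}-\id\|_\infty\le1/k$. By \eqref{L},
\[
E_{g_k}(u)\ge F(D_{\e_k}\circ u).
\]
If $u_k\to u$ in $L^2$ with bounded energies, then $D_{\e_k}\circ u_k$ converges to $u$ weakly in $H^1$. The functional $F$ is weakly lower semicontinuous, since $f$ is nonnegative and quasiconvex with quadratic growth \cite{AF}. Hence $F(u)\le\liminf_kE_{g_k}(u_k)$.

\emph{Upper bound.} Fix $k$ and $l\le k$. On each simplex $\Delta_i$ of the triangulation of $u^l$ set
\[
\tilde u_\e(x)=\e w_i(x/\e)+\e[y_i/\e],\qquad
u_\e=\ell_i+\min\{1,\operatorname{dist}(x,\partial\Delta_i)/\e\}\,(\tilde u_\e-\ell_i),
\]
where $[\cdot]$ is the componentwise integer part. Since $|\tilde u_\e-\ell_i|\le C\e$, the maps $u_\e$ are equi-Lipschitz and converge uniformly to $u^l$. The metrics $g^\e$ are locally bounded uniformly in $\e$, so the boundary layers contribute $O(\e)$ to the energy. Periodic averaging, \eqref{U} and \eqref{data} give
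\[
\limsup_{\e\to0}E_{g^\e}(u_\e)\le F(u^l)+2|\Omega|/k.
\]
Therefore, for $\e_k$ small enough, there are Lipschitz maps $u^l_k$ with
\begin{equation}\label{rec}
\|u^l_k-u^l\|_\infty\le\frac1k,\qquad E_{g_k}(u^l_k)\le F(u^l)+\frac{3|\Omega|}k\qquad\text{for }l\le k.
\end{equation}
Thus the upper $\Gamma$-limit is at most $F$ at each $u^l$. The same holds everywhere, because the upper $\Gamma$-limit is lower semicontinuous and $F$ is strongly continuous on $H^1$.
\end{proof}

\subsection{The case $n<m$}\label{sec:low}

After multiplying $f$ by a constant we may suppose $\alpha=1$, so that $G_i>I$. We construct a cell structure with $\mathsf g=\mathsf aI$ and $\mathsf a\ge1$. This also proves that (a) implies (c) in Theorem \ref{main2}.

We use the Nash--Kuiper theorem \cite{N,Ku}, \cite[Section 2.4.9]{G}: \emph{a strictly short smooth embedding of a closed Riemannian manifold into a Riemannian manifold of larger dimension is a uniform limit of isometric $C^1$ embeddings.}

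For $z_i\in\R^m$, the image of $x\mapsto\xi_ix+z_i$ in $\T^m$ is a closed torus $T_i$ of dimension less than $m$. Let $\mu_i$ be its normalized volume. By Fubini's theorem, for almost every choice of the $z_i$ we have $\mu_i(T_j)=0$ for all $i\ne j$. We fix such a choice.

Let $0<\tau<1/2$. Take compact sets $K_i\subset T_i\setminus\bigcup_{j\ne i}T_j$ with $\mu_i(K_i)>1-\tau$. Take smooth functions $\theta_i:\T^m\to[0,1]$, equal to $1$ near $K_i$ and vanishing near $T_j$ for $j\ne i$.

The inclusion of $(T_i,G_i)$ in the Euclidean torus is strictly short. By the Nash--Kuiper theorem and smoothing, for every $\rho>0$ there is a smooth embedding $s_i:T_i\to\T^m$, at distance at most $\rho$ from the inclusion, with
\[
(1+\tau)^{-1}|v|^2_{G_i}\le|\nabla s_i\,v|^2\le(1+\tau)|v|^2_{G_i}\qquad\text{for $v$ tangent to }T_i .
\]
Near $s_i(T_i)$ let $R_i$ be the nearest-point projection onto $s_i(T_i)$ followed by $s_i^{-1}$. On $s_i(T_i)$ we then have $|\nabla R_i\,\zeta|^2_{G_i}\le(1+\tau)|\zeta|^2$. Let $h_i:\T^m\to\R^m$ be smooth and equal to the small displacement $R_i-\id$ near $s_i(T_i)$. Define
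\[
D=\id+\sum_i\theta_ih_i,\qquad
\mathsf a(y,z)=\max\Bigl\{1,\ \max_{|\zeta|=1}f(y,\nabla D(z)\zeta)\Bigr\}.
\]
Then \eqref{L} holds by definition.

If $\rho$ is small, the functions $\theta_j$ with $j\ne i$ vanish near $s_i(T_i)$, and $\theta_i=1$ near $s_i(K_i)$. Hence on $s_i(T_i)$
\[
\nabla D=(1-\theta_i)I+\theta_i\nabla R_i+h_i\otimes\nabla\theta_i .
\]
Since $|h_i|\le\rho$ there, this matrix has operator norm at most $2$ for $\rho$ small. On $s_i(K_i)$ it equals $\nabla R_i$. By \eqref{data}, for $y\in Y_i$ we obtain
\begin{equation}\label{abounds}
\mathsf a(y,\cdot)\le4\beta\ \text{ on }s_i(T_i),\qquad \mathsf a(y,\cdot)\le1+\tau\ \text{ on }s_i(K_i).
\end{equation}
Let $w_i$ be a lift of $x\mapsto s_i(\xi_ix+z_i)$ to $\R^m$. Then
\[
\bigl\langle\mathsf a(y,w_i)|\nabla w_i|^2\bigr\rangle\le(1+\tau+4\beta\tau)(1+\tau)\,|\xi_i|^2_{G_i},
\]
which gives \eqref{U} for $\tau$ small.

\subsection{The case $m\ge4$}

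The following lemma places any number of almost complete copies of $\R^m$ in $\R^m$.

\begin{lemma}\label{sheets}
Let $m\ge4$, $N\ge1$ and $\tau>0$. There are smooth maps $D,S_1,\dots,S_N:\R^m\to\R^m$, each differing from the identity by a periodic map, and smooth periodic functions $\theta_i:\R^m\to[0,1]$ with disjoint supports, such that
\begin{equation}\label{sheetest}
\int_{\T^m}\Bigl(|\nabla(D\circ S_i)-I|^2+1-\theta_i\circ S_i\Bigr)dy<\tau\qquad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $S_i$ in $H^1_{\rm loc}$, since \eqref{sheetest} survives a fine mollification of $S_i$ once $D$ and $\theta_i$ are fixed.

\emph{Step 1: avoiding a set of codimension three.}
Write $\|t\|=\operatorname{dist}(t,\Z)$, and let $d(y)$ be the third smallest of $\|y_1\|,\dots,\|y_m\|$. Fix $0<\eta<1/4$ and set $W=\{d\ge\eta\}$.

For $0<s\le\eta$ let $h_s:\R\to\R$ be odd, commute with integer translations, and interpolate linearly on $[0,1/2]$ the values
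\[
h_s(0)=0,\quad h_s(s)=\eta,\quad h_s(2\eta)=2\eta,\quad h_s(1/2)=1/2 .
\]
Where $d(y)>0$ define $r(y)=(h_s(y_1),\dots,h_s(y_m))$, with $s=\min\{d(y),\eta\}$. This map is locally Lipschitz on $\{d>0\}$, takes values in $W$, and is the identity on $W$. Moreover $|\nabla r|\le C\max\{1,\eta/d\}$. The set $\{d<t\}$ has measure at most $Ct^3$ in $\T^m$, and almost every coordinate line misses $\{d=0\}$. Hence $r\in H^1_{\rm loc}$ and
\begin{equation}\label{rest}
\int_{\T^m}|\nabla r-I|^2dy\le C\eta^3 .
\end{equation}

\emph{Step 2: squeezing.}
Let $\sigma:\R\to\R$ be smooth, with $\sigma(t+1)=\sigma(t)+1$, $\sigma=0$ on $[\eta,1-\eta]$ and $\sigma'>0$ on $(-\eta,\eta)$. Take distinct $t_1,\dots,t_N\in[0,1)$. For $0<\kappa<1$ define
\[
\sigma_i(t)=t_i+(1-\kappa)\sigma(t)+\kappa(t-\tfrac12),\qquad s_i(y)=(\sigma_i(y_1),\dots,\sigma_i(y_m)).
\]
The $s_i$ are diffeomorphisms, and $|s_i-\id|+|\nabla s_i|\le C_\eta$ independently of $\kappa$. The closed set $s_i(W)$ lies in the open set
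\[
O_i=\{z:\ \|z_a-t_i\|<\kappa\text{ for at least $m-2$ indices }a\}.
\]

For $j\ne i$ there is a unique $c_{ij}\in(-\eta,\eta)$ with $t_i+\sigma(c_{ij})\equiv t_j$ modulo $1$. As $\kappa\to0$, the set $\{t:\|\sigma_i(t)-t_j\|\le\kappa\}$ shrinks to $c_{ij}+\Z$. Since $m-2\ge2$, each point of $s_i^{-1}(O_j)$ therefore has \emph{two} coordinates close to $c_{ij}$ modulo $1$.

\emph{Step 3: removing the crossings.}
Let $\chi:\T^2\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in a disc about $0$ of radius less than $\min_{i\ne j}(\eta-|c_{ij}|)$. Points have zero capacity in the plane, so
$\omega=\int|\nabla\chi|^2+|\supp\chi|$
can be made arbitrarily small. Put
\[
\chi_i(y)=\prod_{j\ne i}\ \prod_{a<b}\bigl(1-\chi(y_a-c_{ij},y_b-c_{ij})\bigr).
\]
We claim that
\begin{equation}\label{cap}
\int_{\T^m}\Bigl(|\nabla(\chi_i\circ r)|^2+(1-\chi_i\circ r)(1+|\nabla r|^2)\Bigr)dy\le C(N,m)\,\omega .
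\end{equation}
It is enough to treat one factor, with $y\in[-1/2,1/2)^m$. If $(r_a-c_{ij},r_b-c_{ij})\in\supp\chi$, then $|r_a|,|r_b|<\eta$. This forces $|y_a|,|y_b|<d(y)$, so that $d(y)=\min_{c\ne a,b}|y_c|$. At such points
\[
(r_a,r_b)=\lambda\,(y_a,y_b),\qquad|\nabla r|\le C\lambda,\qquad\text{where }\lambda=\max\Bigl\{1,\ \eta\big/\min_{c\ne a,b}|y_c|\Bigr\}.
\]
The number $\lambda$ does not depend on $(y_a,y_b)$. Integrating first in these two variables, the Jacobian $\lambda^2$ compensates the factor $|\nabla r|^2$, and \eqref{cap} follows.

Take $\kappa$ so small that $\chi_i\circ s_i^{-1}=0$ on $O_j$ for all $j\ne i$. Let $\psi_i$ be a smooth periodic cut-off function, supported in $O_i$ and equal to $1$ on $s_i(W)$. Define
\[
\theta_i=\psi_i\cdot(\chi_i\circ s_i^{-1}),\qquad D=\id+\sum_i\theta_i\,(s_i^{-1}-\id),\qquad S_i=s_i\circ r .
\]
The support of $\theta_i$ lies in $O_i\setminus\bigcup_{j\ne i}O_j$. Since $S_i$ takes values in $s_i(W)$, we get
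\[
\theta_i\circ S_i=\chi_i\circ r,\qquad D\circ S_i=r+(1-\chi_i\circ r)(s_i\circ r-r).
\]
By \eqref{rest} and \eqref{cap}, the integral in \eqref{sheetest} is at most $C\eta^3+C(N,m,\eta)\,\omega$. We conclude by choosing first $\eta$, then $\chi$, and finally $\kappa$.
\end{proof}

We now build the cell structure. The functions
$\lambda_i(y)=\max\{1,\max_{\zeta\ne0}f(y,\zeta)/|\zeta|^2_{G_i}\}$
are continuous, bounded, and equal to $1$ on $Y_i$. With $D$, $S_i$ and $\theta_i$ from the lemma, and $\delta>0$, set
\begin{gather*}
H(y,z)=\sum_i\theta_i(z)\lambda_i(y)G_i+\Bigl(1-\sum_i\theta_i(z)\Bigr)\beta I,\\
\mathsf g(y,z)=\nabla D(z)^TH(y,z)\nabla D(z)+\delta I,\qquad w_i(x)=S_i(\xi_ix+z_i).
\end{gather*}
Since $f(y,\cdot)\le|\cdot|^2_{H(y,z)}$, condition \eqref{L} holds.

For $y\in Y_i$ we have $H(y,z)\le H_i(z):=G_i+M(1-\theta_i(z))I$, with $M$ independent of $\tau$. By \eqref{sheetest},
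\[
\int_{\T^m}|\nabla(D\circ S_i)\,\xi_i|^2_{H_i(S_i)}\,dy\longrightarrow|\xi_i|^2_{G_i}\qquad\text{as }\tau\to0 .
\]
This integral is the mean over $z_i\in\T^m$ of $\langle|\nabla(D\circ w_i)|^2_{H_i(w_i)}\rangle$. We thus obtain \eqref{U} by choosing $\tau$ small, then $z_i$, and then $\delta$ small. Together with Proposition \ref{reduction} and Section \ref{sec:low}, this proves Theorem \ref{main}(ii).

\section{Proof of the non-approximation results}\label{sec:obs}

In this section $n\ge m$. We use only two properties of $f_*$:
\begin{equation}\label{two}
f_*(v\otimes e_1)\ge|v|_\infty^2,\qquad f_*\bigl((P\,|\,0)\bigr)\le m
\end{equation}
for all $v\in\R^m$ and all symmetric $P>0$ with unit diagonal. The first follows from $v_j^2\le P_{jj}\,v\cdot P^{-1}v$, and the second by testing \eqref{fstar} with $P$.

\subsection{Two disjoint sheets}

We first show that metrics generating $f_*$ must contain disjoint sheets like those of Lemma \ref{sheets}.

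\begin{lemma}\label{rigid}
Suppose that $g_k$ generate $f_*$. Then, along a subsequence, there are an open cube $Q\subset\R^m$, smooth maps $b_k:\R^m\to\R^m$ and $u_k,u_k':Q\to\R^m$, and sets $B_k\subset Q$ with $|B_k|\to0$, such that
\begin{gather}
\begin{gathered}
b_k\to\id\text{ uniformly on }Q,\qquad u_k,\,u'_k\to\id\text{ in }L^2(Q),\\
b_k\circ u_k,\ b_k\circ u_k'\to\id\text{ in }H^1(Q),
\end{gathered}\label{conv}\\
u_k(Q\setminus B_k)\cap u_k'(Q\setminus B_k)=\emptyset .\label{disj}
\end{gather}
If moreover $g_k\ge cI$ for some $c>0$, then $(|\nabla u_k|-M)^+$ and $(|\nabla u'_k|-M)^+$ tend to $0$ in $L^2(Q)$ for some constant $M$.
\end{lemma}

\begin{proof}
\emph{Step 1: distances.}
Let $d_k$ be the distance of $g_k$. Let $\phi:\R^m\to\R$ have compact support and be $1$-Lipschitz for $|\cdot|_\infty$. We claim that
\begin{equation}\label{dist}
\e_k:=\sup_{y,y'}\bigl(\phi(y)-\phi(y')-d_k(y,y')\bigr)\longrightarrow0 .
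\end{equation}

Suppose that uniformly bounded curves $c_k:[0,1]\to\R^m$ have bounded $g_k$-energies and converge to $c$ in $L^2$. Extend them by constants, and apply Remark \ref{local} to the maps $c_k(x_1)$ on a copy of $\Omega$ containing $[0,1]^n$. By \eqref{two} we get
\begin{equation}\label{curves}
c\in H^1,\qquad\int_0^1|\dot c|_\infty^2\,dt\le\liminf_k\int_0^1|\dot c_k|^2_{g_k}\,dt .
\end{equation}

If \eqref{dist} fails, then along a subsequence there are $\e>0$ and curves $c_k$ of $g_k$-length $l_k$ with $|\phi(c_k(1))-\phi(c_k(0))|\ge l_k+\e$. Passing to an initial or a final arc and halving $\e$, we may suppose that they lie in a fixed closed ball containing $\supp\phi$. We parameterize them with constant speed $l_k$, which is bounded.

These curves are equicontinuous. Otherwise, subarcs of $g_k$-length $\lambda_k\to0$ would have endpoints converging to distinct points. Running through them in time $\lambda_k^2$ costs energy $1$ and produces a jump in the limit, contrary to \eqref{curves}. A subsequence therefore converges uniformly to some $c$. By \eqref{curves}, $|c(1)-c(0)|_\infty\le\liminf_kl_k$, a contradiction. This proves \eqref{dist}.

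The function $y\mapsto\inf_{y'}(\phi(y')+d_k(y,y'))$ is $1$-Lipschitz for $d_k$ and differs from $\phi$ by at most $\e_k$. Compose it with $t\mapsto\operatorname{sgn}(t)(|t|-\e_k)^+$, mollify, and multiply by a factor close to $1$. This gives smooth compactly supported functions converging uniformly to $\phi$, whose $g_k$-gradients have $g_k$-norm at most $1$.

We apply this to functions $\phi=\phi^j$ equal to $y_j$ on a large cube, for $j=1,\dots,m$, and call the results $b_k^j$. Let $X_k^j$ be the $g_k$-gradient of $b_k^j$, and let $P_k(y)$ be the symmetric matrix with entries $g_k(X^i_k,X^j_k)(y)$.

\emph{Step 2: recovery sequences.}
We may suppose $0\in\Omega$. Write $x=(x',x'')\in\R^m\times\R^{n-m}$. Fix a symmetric $P>0$ with unit diagonal, and let $u_k$ be a recovery sequence for $Px'$. Then $v_k=b_k\circ u_k$ converges weakly in $H^1$ to $Px'$. With norms taken in $g_k(u_k)$ and $X^j=X^j_k(u_k)$, we have
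\[
\sum_{j\le m}\Bigl(|\partial_ju_k-X^j|^2+1-|X^j|^2\Bigr)+\sum_{j>m}|\partial_ju_k|^2
=|\nabla u_k|^2-2\sum_{j\le m}\partial_jv_k^j+m .
\]
By \eqref{two}, the upper limit of the integral of the right-hand side is at most $(m-2m+m)|\Omega|=0$. Since $|X^j|\le1$, the following quantities tend to $0$ in $L^2(\Omega)$:
\begin{gather*}
\nabla_{x'}v_k-P_k(u_k),\qquad\nabla_{x''}v_k,\\
\tr P_k(u_k)-m,\qquad(|\nabla u_k|_{g_k}-\sqrt m)^+ .
\end{gather*}
In particular, the divergence and the curl of $v_k-Px'$ with respect to $x'$ tend to $0$ in $L^2$. For compactly supported fields on $\R^m$ one has
\[
\int|\nabla w|^2=\int|\operatorname{div}w|^2+\frac12\int|\nabla w-\nabla w^T|^2 .
\]
Applying this to $v_k-Px'$ times a cut-off function gives $v_k\to Px'$ in $H^1_{\rm loc}$. Hence $P_k(u_k)\to P$ in measure.

Along a subsequence, all these convergences hold near $x'=0$ on some slice $\{x''=\text{const}\}$. We restrict $u_k$ to this slice, compose with $P^{-1}$, and replace it by a sufficiently close smooth map. This gives maps on a small cube $Q$, still called $u_k$, which satisfy \eqref{conv} and the last assertion of the lemma, and for which $P_k(u_k)\to P$ in measure.

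A second matrix $P'\ne P$ gives in the same way maps $u_k'$ with $P_k(u_k')\to P'$. Then \eqref{disj} holds if $B_k$ is the set where $|P_k(u_k)-P|+|P_k(u'_k)-P'|\ge|P-P'|/2$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem {\rm\ref{main2}}]
After scaling, suppose that metrics $g_k\ge cI$ generate $f_*$, and apply Lemma \ref{rigid}. The maximal function of $|\nabla u_k|$ is at most $M+1$ outside a set of vanishing measure. Hence, after enlarging $B_k$, the maps $u_k$ agree on $Q\setminus B_k$ with equi-Lipschitz maps $\tilde u_k$ \cite{AF}. These converge uniformly to the identity, so by degree theory $|Q\setminus\tilde u_k(Q)|\to0$. Also $|\tilde u_k(B_k)|\to0$. Therefore $u_k(Q\setminus B_k)$ covers $Q$ up to a set of vanishing measure. The same holds for $u_k'$, which contradicts \eqref{disj}.
\end{proof}

\subsection{The obstruction in dimensions two and three}

Without a lower bound on the metrics, the sheets may have arbitrarily small Euclidean volume, and a topological argument is needed. The next lemma, combined with Lemma \ref{rigid}, proves Theorem \ref{main}(iii). The dimension enters through the coarea formula: lengths of preimages of curves are controlled by $|\nabla v|^{m-1}$, hence by the Dirichlet integral if $m\le3$.

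\begin{lemma}\label{onesheet}
If $m\in\{2,3\}$, no smooth maps $b_k,u_k,u_k'$ and sets $B_k$ with $|B_k|\to0$ satisfy both \eqref{conv} and \eqref{disj}.
\end{lemma}

\begin{proof}
Taking products with the identity of an interval, we may suppose $m=3$. We omit the index $k$ and write $v=b\circ u$, $v'=b\circ u'$. A property holds for \emph{most} points if it fails on a set of measure $o(1)$ as $k\to+\infty$. In particular, a nonnegative function with integral $o(1)$ is $o(1)$ at most points. Steps 1--4 are written for $u$ and apply equally to $u'$.

\emph{Step 1: coordinates and the good set.}
Embed $\T^2\times[-3,3]$ smoothly in $Q$. We use its coordinates $(x_1,x_2,x_3)$ and its flat metric. By Fubini's theorem, after passing to a subsequence, there is $h\in(1,2)$ such that $v,v'\to\id$ in $H^1$ on the boundary of $M=\T^2\times[-h,h]$.

By the maximal-function estimate there is a compact set $K\subset M\setminus B$, with $|M\setminus K|=o(1)$, on which
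\[
|u-\id|+|v-\id|+|\nabla v-I|=o(1)\quad\text{uniformly},\qquad\operatorname{Lip}\bigl((v-\id)|_K\bigr)=o(1).
\]
Thus $v|_K$ is bi-Lipschitz with constant $1+o(1)$. Its image has measure $|M|-o(1)$ and lies within distance $o(1)$ of $M$. Hence most $y$ in the box $R=\{|y|_\infty<1/8\}$ have a unique preimage $x(y)\in K$, and we set
\[
p(y)=u(x(y)),\qquad\text{so that }b(p(y))=y .
\]
Define $p'(y)$ in the same way from $u'$. We will show that $p(y)=p'(y)$ for most $y\in R$, which contradicts \eqref{disj}.

\emph{Step 2: preimages of circles.}
For $j=1,2$ let $L_j=L_j(y)$ be the $x_j$-circle through $y$, which has length $1$. Let $\pi_j$ be the projection along these circles, and set $Z_j=M\cap v^{-1}(L_j)$. By Sard's theorem, almost every $y$ is a regular value of $b$ and $v$, with both maps transversal to $L_j$.

The part of $\partial M$ that $v$ maps into $\{|x_3|\le1/8\}$ has area $o(1)$. So has its image, because the squared tangential gradients are equi-integrable. Hence for most $y\in R$ the set $Z_j$ misses $\partial M$ and is a finite union of smooth closed curves.

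By the coarea formula, the integral of $\mathcal H^1(Z_j\setminus K)$ over $y\in R$ is at most $C\int_{M\setminus K}|\nabla v|^2=o(1)$. Since $v|_K$ is almost isometric, for most $y\in R$ we get
\begin{equation}\label{len}
\mathcal H^1(Z_j\setminus K)=o(1),\qquad\mathcal H^1(Z_j)\le1+o(1).
\end{equation}
We give $Z_j$ the preimage orientation. Its unit tangent is $e_j+o(1)$ at points of $K$.

\emph{Step 3: a closed curve through $p(y)$ that depends only on $b$ and $y$.}
Let $V_j$ be the tube of radius $1/100$ about $L_j$. As $b$ is uniformly close to the identity, $V_j\cap b^{-1}(L_j)$ is a closed $1$-manifold homologous to $L_j$ in $V_j$. So at least one of its components is not null-homologous in $V_j$. We call such components \emph{essential}. We claim that, for most $y\in R$, every essential component contains $p(y)$.

Consider the squares
\[
\Sigma_{t,\varrho}=\{x:\ x_j=t,\ |x_i|\le\varrho\text{ for }i\ne j\}.
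\]
For most $t$ there is $\varrho\in(1/5,1/4)$ such that $\partial\Sigma_{t,\varrho}$ meets $K$ and $v-\id$ is $o(1)$ in $H^1(\partial\Sigma_{t,\varrho})$, hence uniformly. Then also $u-\id=o(1)$ uniformly on $\partial\Sigma_{t,\varrho}$. Indeed, this holds at one point, the curve is connected, and $|u-\id|\le|u-b\circ u|+|v-\id|=o(1)$ as long as $u$ stays in $Q$.

Next, for most $t$ the set $v(\Sigma_{t,1/4}\setminus K)$ has area $o(1)$, while $\pi_j\circ v$ is bi-Lipschitz on $\Sigma_{t,1/4}\cap K$ with constant $1+o(1)$. Hence most $x\in\Sigma_{t,1/4}\cap K$ are the only point of that square which $v$ maps into $L_j(v(x))$.

Consequently, for most $y\in R$ there is a square $\Sigma$ through $x(y)$ such that $\Sigma\cap Z_j=\{x(y)\}$ and $u$ is uniformly close to the identity on $\partial\Sigma$. The curve $\partial\Sigma$ stays away from $V_j$ and links $L_j$ once. So every essential component has nonzero linking number with $u(\partial\Sigma)$, and must meet $u(\Sigma)$. The only possible intersection point is $p(y)$. This proves the claim.

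\emph{Step 4: a maximal inequality.}
On $V_j\cap b^{-1}(L_j)$ consider the measures
\[
\mu_j(J)=\mathcal H^1\bigl(Z_j\cap u^{-1}(J)\bigr),\qquad
\nu_j(J)=\mathcal H^1\bigl((Z_j\setminus K)\cap u^{-1}(J)\bigr).
\]
Let $A_j$ be the union of the open arcs $J$ with $\nu_j(J)>\mu_j(J)/100$. Each compact subset of $A_j$ is covered by finitely many such arcs with overlap at most two. Hence $\mu_j(A_j)\le200\,\mathcal H^1(Z_j\setminus K)$.

The points $y$ of the circle $L_j$ with $p(y)\in A_j$ form a set of length at most $(1+o(1))\mu_j(A_j)$. Integrating over the circles, we find that $p(y)\notin A_j$ for most $y\in R$. For such $y$,
\begin{equation}\label{maxi}
\nu_j(J)\le\mu_j(J)/100\qquad\text{for every closed arc }J\ni p(y).
\end{equation}

\emph{Step 5: conclusion.}
Fix $k$ large and $y\in R$ having all the above properties, for $u$ and $u'$ and for $j=1,2$. Suppose that $p=p(y)$ and $p'=p'(y)$ are distinct. By Step 3 both points lie on a closed curve $\gamma_1\subset b^{-1}(L_1)$ and on a closed curve $\gamma_2\subset b^{-1}(L_2)$. Since $v=b\circ u$, they are regular values of $u$, and $u$ is transversal to $\gamma_j$.

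Of the two arcs of $\gamma_j$ from $p$ to $p'$, let $J_j$ be the one with smaller measure $l_j=\mu_j(J_j)$. By \eqref{len}, $l_j\le3/5$. Also $l_j>0$, because $u$ is a local diffeomorphism at $x(y)$.

The preimage $M\cap u^{-1}(J_j)$ is an oriented compact $1$-manifold contained in $Z_j$. Its orientation agrees with that of $Z_j$ up to one global sign. By Step 2 and \eqref{maxi}, the vector
\[
n_j=\int_{M\cap u^{-1}(J_j)}(dx_1,dx_2)\in\R^2
\]
satisfies $|n_j\mp l_je_j|\le l_j/10$ for one choice of the sign.

The two preimages have the same oriented boundary, namely the signed preimage of $p'$ minus that of $p$. Their difference is therefore an integral cycle in $\T^2\times[-h,h]$, and $n_1-n_2\in\Z^2$. Each component of this vector has modulus at most $3/5+6/50<1$, so $n_1=n_2$. This gives $\max\{l_1,l_2\}\le(l_1+l_2)/10$, which is impossible. Hence $p=p'$.
\end{proof}

\section{Examples}\label{sec:ex}

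For $n=1$, inequality \eqref{split} only says that $f$ is even, so $\mathcal Q$ consists of the continuous symmetric Finsler integrands, in agreement with \cite{BBF,BCC}. For $n\ge2$ several energies can be attached to the same norm $\|\cdot\|$ on $\R^m$ (see \cite{LW}). The first example shows that the most familiar one is not a limit of Riemannian energies.

\begin{example}
Let $n\ge2$, and consider the Korevaar--Schoen integrand \cite{KS}
\[
f(\xi)=\frac n{|S^{n-1}|}\int_{S^{n-1}}\|\xi\theta\|^2\,d\theta .
\]
It is convex and invariant under orthogonal changes of the independent variables. Nevertheless, it is generated by metrics only if the norm comes from a scalar product.

Indeed, let $\gamma$ be as in Lemma \ref{envelope}(2). Then $\|\xi\theta\|^2=f(\xi\,\theta\otimes e_1)\le\gamma\theta\cdot\theta$. The two sides have the same average over the sphere, so they coincide. Thus $\|\cdot\|^2$ is quadratic on every plane, and the parallelogram law holds.
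\end{example}

\begin{example}
By Lemma \ref{envelope}, the least $f\in\mathcal Q$ with $f(v\otimes e_1)\ge\|v\|^2$ for all $v$ is
\[
f(\xi)=\inf\{|\xi|_G^2:\ Gv\cdot v\ge\|v\|^2\text{ for all }v\}.
\]
It is convex for the same reason as $f_*$, which is the case of the maximum norm. By Theorem \ref{main}, if $n<m$ or $m\ge4$ this is the optimal lower bound for a limit energy in terms of its values on curves.
\end{example}

\begin{example}
Let $n=2$ and $m\ge3$. Let $\Phi(y,\cdot)$ be seminorms on $\Lambda^2\R^m$, continuous and bounded with respect to $y$. Denoting the columns of $\xi$ by $\xi^1,\xi^2$, set
\[
f(y,\xi)=|\xi|^2+\Phi(y,\xi^1\wedge\xi^2).
\]
This integrand is polyconvex. It satisfies \eqref{split}, since $|\det A|+|\det B|\le\frac12(|A|^2+|B|^2)=1$. By Theorem \ref{main2} it is generated by isotropic metrics, and also by oscillating hypersurfaces. Thus any even Cartan functional, in the terminology of \cite{K}, can appear as an additional term in the limit. This term vanishes on matrices of rank one, so a limit energy is not determined by its values on curves.
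\end{example}

\section{An application: density of oscillating hypersurfaces}\label{sec:app}

We now complete the proof of Theorem \ref{main2}. Clearly (c) and (d) imply (b). If (b) holds, then $f\in\mathcal Q$ and $F(u)\ge\int_\Omega|\nabla u|^2$. Testing with $u=y+t\xi x$ and letting $t\to0$ gives (a). We proved that (a) implies (c) in Section \ref{sec:low}. It remains to show that (a) implies (d).

As observed in \cite{BCC}, curves on a steep graph follow the level sets of the profile. We therefore imitate a large isotropic coefficient by a profile whose level sets contain no long path.

\begin{lemma}\label{graphlemma}
There is a continuous function $\Theta:[1,+\infty)\to(0,+\infty)$ with the following property. Let $a:\R^m\to[1,+\infty)$ be bounded and continuous, let $\tau>0$, and set
\[
\Xi_\tau(t)=1+\Theta(t)\min\{1,(t-1-\tau)^+/\tau\}.
\]
Then there are smooth functions $\varphi_\sigma:\R^m\to\R$, converging uniformly to $0$ as $\sigma\to0$, such that the metrics $g_\sigma=I+\nabla\varphi_\sigma\otimes\nabla\varphi_\sigma$ satisfy
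\begin{gather*}
\Gamma\hbox{-}\liminf_{\sigma\to0}E_{g_\sigma}\ge(1+3\tau)^{-1}E_{aI},\\
\limsup_{\sigma\to0}E_{g_\sigma}(u)\le E_{\Xi_\tau(a)I}(u)\qquad\text{for every Lipschitz map }u.
\end{gather*}
\end{lemma}

\begin{proof}
By a theorem of Bing \cite{B}, two disjoint continua in a cube can be separated by a compact set all of whose subcontinua are indecomposable. Such a set contains no arc. Let $X_0$ be a set of this kind separating $[0,1]^m$ from the boundary of $[-1,2]^m$, and let $X=X_0+\Z^m$. The closed set $X$ contains no arc either, since an arc covered by finitely many closed sets has a subarc in one of them. The components of $\R^m\setminus X$ have diameter less than $L=4\sqrt m$.

Let $\varphi\ge0$ be smooth and periodic, with zero set $X$. Then $\varphi$ is not constant on any path whose endpoints are at distance $L$. It follows that for every $t\ge1$ there is $\Lambda(t)>0$ such that each such path $c$ satisfies
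\begin{equation}\label{steep}
\max\{\operatorname{length}(c),\ \Lambda(t)\operatorname{osc}(\varphi\circ c)\}\ge L\sqrt t .
\end{equation}
Otherwise, periodicity and the Arzel\`a--Ascoli theorem would give a limit path on which $\varphi$ is constant. We may take $\Lambda$ continuous and increasing, and we set $\Theta=\|\nabla\varphi\|_\infty^2(\Lambda+1)^2$.

Choose a smooth function $\lambda$ with $0\le\lambda\le\Lambda(a)+1$, such that $\lambda=0$ where $a\le1+2\tau$ and $\lambda\ge\Lambda(a)$ where $a\ge1+3\tau$. Define
\[
\varphi_\sigma(y)=\sigma\lambda(y)\varphi(y/\sigma).
\]
On bounded sets $|\nabla\varphi_\sigma|\le\lambda\|\nabla\varphi\|_\infty+O(\sigma)$, which gives the upper bound.

For the lower bound, consider a curve from $y$ to $y'$ in a bounded set on which $a\ge t$. We claim that its $g_\sigma$-length is at least
\begin{equation}\label{lenlow}
\sqrt{t/(1+3\tau)}\,|y-y'|-O(\sigma),
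\end{equation}
uniformly with respect to the curve. This is clear if $t\le1+3\tau$. Otherwise, cut the curve into consecutive arcs, each ending when it first reaches distance $\sigma L$ from its initial point. There are at least $|y-y'|/(\sigma L)-1$ complete arcs. On each of them $\lambda\ge\Lambda(t)$ and $\lambda$ varies by $O(\sigma)$. By \eqref{steep}, each has $g_\sigma$-length at least $\sigma L\sqrt t-O(\sigma^2)$, and \eqref{lenlow} follows.

Let now $c_\sigma\to c$ in $L^2$ on an interval, with bounded energies. The convergence is uniform and $c\in H^1$, since $g_\sigma\ge I$. Applying \eqref{lenlow} and the Cauchy--Schwarz inequality on the intervals of finer and finer partitions, we obtain
\[
\liminf_{\sigma\to0}\int|\dot c_\sigma|^2_{g_\sigma}\,dt\ge\frac1{1+3\tau}\int a(c)|\dot c|^2\,dt .
\]
The Dirichlet energy of a map is the sum over the coordinate directions of the integrals of its energies on lines. The lower bound thus follows from Fubini's theorem and Fatou's lemma.
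\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(d)}]
We repeat the construction of Section \ref{sec:low}. By \eqref{abounds}, for $y\in Y_i$ the coefficient $\Xi_\tau(\mathsf a(y,\cdot))$ equals $1$ on $s_i(K_i)$, and is bounded on $s_i(T_i)$ independently of $\tau$. Hence we may choose $\tau=\tau_k\le1/k$ so that \eqref{U} holds for $\Xi_\tau(\mathsf a)I$ as well as for $\mathsf aI$. The proof of Proposition \ref{reduction} then gives bounded coefficients $a_k\ge1$ such that $a_kI$ generate $f$, and such that \eqref{rec} also holds for the metrics $\Xi_{\tau_k}(a_k)I$.

Consider the lower semicontinuous functionals on $L^2(\Omega;\R^m)$ that are bounded below by $E_I$. On this class $\Gamma$-convergence is induced by a compact metric: apply \cite[Chapter 10]{DM} after adding $\|u\|_{L^2}^2$ to each functional.

For each $k$, apply Lemma \ref{graphlemma} to $a_k$ and $\tau_k$. Let $\mathcal F_k$ be the $\Gamma$-limit of a subsequence of $E_{g_\sigma}$, with $\sigma=\e_k/j$ and $j\to+\infty$ an integer. Then
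\[
\mathcal F_k\ge(1+3\tau_k)^{-1}E_{a_kI},\qquad\mathcal F_k(u^l_k)\le F(u^l)+3|\Omega|/k\quad\text{for }l\le k .
\]
As in Proposition \ref{reduction}, it follows that $\mathcal F_k$ $\Gamma$-converges to $F$. Finally, choose $\sigma_k$ such that $E_{g_{\sigma_k}}$ is at distance less than $1/k$ from $\mathcal F_k$ and $\|\varphi_{\sigma_k}\|_\infty<1/k$. The graphs of the functions $\varphi_{\sigma_k}$ generate $f$.

If $f$ does not depend on $y$, then $a_k$ is $\e_k\Z^m$-periodic. Taking $\lambda$ with the same period makes $\varphi_{\sigma_k}$ periodic as well.
\end{proof}

\end{document}
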